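\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\val}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\prob}{\mathrm{prob}}
\newcommand{\PSPACE}{\textsc{PSpace}}
\newcommand{\EXPTIME}{\textsc{ExpTime}}
\newcommand{\limavg}{\textsc{LimAvg}}
\newcommand{\fsum}{\textsc{Sum}}
\newcommand{\topic}[1]{\smallskip\noindent\emph{#1.}}
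\newcommand{\term}[1]{\smallskip\noindent\textbf{#1.}}

\title{Alternating Quantitative Automata under Probabilistic Semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A weighted automaton that reads a word drawn from a Markov chain defines a random variable.
For non-deterministic limit-average automata its expected value cannot be computed exactly, and approximating it was known to be \PSPACE-hard and possible in exponential time.
For alternating automata no algorithm was known.
We show that approximating the expected value and the distribution is \PSPACE-complete for both models, even with B\"uchi conditions and with weights and precision in binary.
The proof rests on an explicit convergence rate for random products of min-max maps, and on a floating-point form of value iteration that stays accurate for doubly exponentially many steps.
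We derive algorithms for non-deterministic nested automata, and show that adding random transitions makes approximation impossible.
\end{abstract}

\section{Introduction}

\topic{From worst-case to average-case verification}
A quantitative specification assigns a number to each execution of a system, such as its long-run energy use or response time.
Chatterjee, Henzinger and Otop~\cite{CHO19} proposed to draw the execution from a Markov chain and to ask for the expected value and the distribution of this number.
They showed that this \emph{probabilistic semantics} can make undecidable specifications tractable.
In particular, they computed expected values of deterministic limit-average automata, even nested ones, in polynomial time.

\topic{Overview}
The algorithms of~\cite{CHO19} need determinism, and Section~9 of that paper explains why.
A non-deterministic automaton chooses its run with the whole word in view, so its product with the chain is not a Markov decision process.
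We determine the complexity of approximate evaluation for non-deterministic limit-average automata.
We also show that letting a second player take part in the choice of the run does not raise this complexity.

\topic{Alternating automata}
In an alternating weighted automaton~\cite{CDH09}, two players who both know the input word build the run together.
One minimizes the value and the other maximizes it.
For the limit average, alternation is strictly more expressive than non-determinism~\cite{CDH09}.

\begin{example}
A server receives a random stream of jobs, which is announced in advance, and switches among finitely many power modes.
The least long-run cost of serving the stream is the value of a non-deterministic limit-average automaton.
If an adversary may also trigger faults, then the cost that the server can guarantee is the value of an alternating one.
\end{example}

\topic{Probabilistic questions}
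The strongest earlier results are due to Michaliszyn and Otop~\cite{MO20}, for non-deterministic limit-average automata without acceptance conditions.
They proved that the expected value can be transcendental and cannot be computed exactly.
They also proved that approximating it is \PSPACE-hard and can be done in exponential time.
The exact complexity remained open.
For alternating automata, to our knowledge, it was not known whether approximation is possible at all.

\topic{Our contributions}
Our main result is Theorem~\ref{th:main}.
\begin{itemize}
\item \emph{Alternating automata.}
The expected value and the distribution of an alternating limit-average automaton with a B\"uchi condition can be approximated in polynomial space.
The weights and the precision $\epsilon$ may be given in binary.
For a fixed automaton, time polynomial in the Markov chain and in $1/\epsilon$ suffices.
\item \emph{Non-deterministic automata.}
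Consequently, the approximation problems of~\cite{MO20} are \PSPACE-complete.
\item \emph{Nested automata.}
Approximation is possible for non-deterministic nested limit-average automata with non-negative sums, provided that the input letter determines which moves are silent.
This class includes average response time.
\end{itemize}
Table~\ref{tab} in Section~\ref{s:nested} summarizes the results.

\topic{Technical contributions}
The proof has three parts.
\begin{itemize}
\item We express the distribution through finitely many rational probabilities and finitely many growth rates of random products of min-max maps (Section~\ref{s:basic}).
\item We show that each growth rate is approached within an explicit, doubly exponential number of steps (Section~\ref{s:horizon}).
We assume no connectivity or contraction property of the maps.
\item Value iteration over so many steps needs numbers with exponentially many bits.
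We store only the gaps between values, in floating point, and round them at random.
A potential argument shows that the expected error is at most $\epsilon$ per step (Section~\ref{s:round}).
This leaves a Markov chain of single exponential size.
\end{itemize}

\topic{Related works}
Existence of growth rates for random products of min-max maps follows from the multiplicative ergodic theorem of Bousch and Mairesse~\cite{BM06}; see also~\cite{Mer08} for max-plus matrices.
That distant groups of coordinates evolve independently is the \emph{finite range} property of~\cite{BM06}, and we use it throughout.
We know of no earlier algorithm for these rates in general.
Approximating them was known to be NP-hard for max-plus matrices~\cite{BGT00}.
Convergence rates are known for games on fixed graphs with independent random payoffs, under orientation or transitivity assumptions~\cite{GZ23,ALMSZ25}.
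In our setting the game graph itself is random.
Tracking winning sets backwards along a random word goes back to the verification of Boolean properties~\cite{CY95,BRV04}.
Randomly rounded floating-point counters are due to Morris~\cite{Mor78}.
Lemma~\ref{l:complete} adapts the covering argument of Katznelson and Weiss~\cite{KW82}.

\section{Preliminaries}

\term{Min-max maps}
A \emph{min-max expression} over a finite set $I$ is built with $\min$ and $\max$ from \emph{atoms} $c+x_i$, where $i\in I$ and $c\in\Z$ is a \emph{weight}.
Weights are written in binary, and $W\ge1$ is an integer bound on their absolute values.
A \emph{min-max map} $T\colon\Z^I\to\Z^{I'}$ has such an expression in each coordinate.
Every entry of $T(x)$ equals $x_i+c$ for some $i$ and some $|c|\le W$.
The map is monotone and commutes with adding a constant.
Hence it is \emph{non-expansive}: $\|T(x)-T(y)\|\le\|x-y\|$ in the maximum norm.

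The \emph{gaps} of a vector $x$ are the differences between consecutive distinct values of its entries.
Their sum is $\diam(x)=\max x-\min x$.

\term{Alternating automata}
An \emph{alternating \limavg-automaton} is a tuple $\A=\langle\Sigma,Q,q_{\rm in},\delta,F\rangle$.
Here $\Sigma$ is the alphabet, $Q$ is a set of $n$ states, $q_{\rm in}$ is the initial state, and $F\subseteq Q$.
Each $\delta(q,a)$ is a min-max expression over $Q$ or the constant $\infty$.
The automaton is \emph{non-deterministic} if $\max$ does not occur.

\term{Semantics}
Players Min and Max both know the word $w=a_1a_2\cdots$.
Round $t$ starts in some state $q$.
The players descend through $\delta(q,a_t)$, with Min resolving each $\min$ and Max resolving each $\max$, until they reach an atom $c+x_r$.
The round has weight $c_t=c$, and the next state is $r$.
The \emph{payoff} is $\limsup_N\frac1N\sum_{t\le N}c_t$ if the play visits $F$ infinitely often.
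It is $\infty$ otherwise, and also if the play meets the constant $\infty$.
The \emph{value} $\val^q(w)$ is the infimum, over strategies of Min from $q$, of the supremum of the payoffs of the consistent plays.
We put $\val_\A=\val^{q_{\rm in}}$.

\term{Markov chains}
A Markov chain $\M=\langle\Sigma,S,s_{\rm in},E\rangle$ has edges $e=(s,a,s')$ with positive rational probabilities $E(e)$, which sum to $1$ at each state $s$.
The letters along a random path from $s_{\rm in}$ form a random word.
A \emph{bottom SCC} is a strongly connected component that no edge leaves.

\term{Min-max systems}
A \emph{min-max system} $\Sys$ is a strongly connected finite Markov chain with rational probabilities and the following labels.
Each state $v$ has a non-empty index set $I_v$ with at most $n$ elements.
Each edge $e$ from $v$ to $v'$ has a min-max map $T_e\colon\Z^{I_v}\to\Z^{I_{v'}}$.
Start the chain in its stationary distribution, let $e_1,e_2,\dots$ be the edges taken, and put
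\[
x_0=0,\qquad x_t=T_{e_t}(x_{t-1}),\qquad \alpha_t=\E\max x_t .
\]
The process $\max x_t$ is subadditive.
By Kingman's theorem~\cite{Kin68}, $\max x_t/t$ converges almost surely to the \emph{growth rate}
\[
\gamma(\Sys)=\lim_t\alpha_t/t=\inf_t\alpha_t/t\in[-W,W].
\]

\term{Space-bounded computation}
We write $|\A|$, $|\M|$ and $|\Sys|$ for sizes in bits.

\begin{fact}[\cite{Bor77,BCP83,Ber84}]\label{f:nc}
Each of the following has a polynomial-time algorithm and a polylogarithmic-space algorithm: evaluating a Boolean formula; graph reachability; adding, multiplying and comparing lists of rationals; solving a non-singular rational linear system.
\end{fact}

A bounded number of such procedures can be composed by recomputing input bits on demand.
On data of exponential length that is generated in polynomial space, they therefore run in polynomial space.

\section{Problems}

\term{Automata as random variables}
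The function $\val^q$ is measurable for the completion of any Borel probability measure.
Indeed, $\val^q(w)<\lambda$ holds if and only if, for some rational $\lambda'<\lambda$, Min can ensure that $F$ is visited infinitely often and that the running average exceeds $\lambda'$ only finitely often.
Label the game tree with the owners of the nodes and with these two events.
The labeled tree depends continuously on $w$, and the trees won by Min form a regular tree language.
Every regular tree language is universally measurable~\cite{GMMS17}.

\term{Computational questions}
Let $\D(\lambda)=\Prb(\val_\A\le\lambda)$.
The input consists of $\A$, $\M$ and a rational $\epsilon\in(0,1]$ in binary.
\begin{itemize}
\item The \emph{approximate expected question} asks whether $\E\val_\A=\infty$ and, if not, asks for $y$ with $|y-\E\val_\A|\le\epsilon$.
\item The \emph{approximate distribution question} has a rational $\lambda$ as a further input, and asks for $y$ with
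$\D(\lambda-\epsilon)-\epsilon\le y\le\D(\lambda+\epsilon)+\epsilon$.
\end{itemize}
These formulations follow~\cite{MO20}.
Without the tolerance in $\lambda$, the second question would be as hard as exact evaluation~\cite{MO20}.

\section{Basic results on probabilistic questions}\label{s:basic}

In this section we reduce both questions to growth rates of min-max systems.

\subsection{The backward chain}

Fix a bottom SCC $U$ of $\M$, with stationary distribution $\pi$.
A \emph{stationary path} is the two-sided stationary sequence of edges $e_t=(s_{t-1},a_t,s_t)$, $t\in\Z$, in $U$.
It is ergodic.
Read backwards, it is a Markov chain that leaves $s'$ along $e=(s,a,s')$ with probability $\pi(s)E(e)/\pi(s')$.
We write $w_t=a_{t+1}a_{t+2}\cdots$.

\term{Classes}
For $X\subseteq Q$, let $\pre_a(X)$ be the set of states from which Min can force the next state into $X$ on the letter $a$.
The \emph{backward chain} of $U$ has states $U\times2^Q$.
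From $(s',X')$ it picks an edge $(s,a,s')$ with the reversed probability, and moves to $(s,\pre_a(X'))$.
We call its bottom SCCs the \emph{classes} of $U$.
Since $\pre_a(\emptyset)=\emptyset$, there is one \emph{trivial} class $U\times\{\emptyset\}$, and no other class contains an empty set.

Let $\mu_C$ be the stationary distribution of a class $C$.
It defines a two-sided ergodic sequence $(e_t,X_t)_{t\in\Z}$, which we call the \emph{$C$-process}.
Here $(e_t)$ is a stationary path and $X_{t-1}=\pre_{a_t}(X_t)$.
A play is \emph{safe} if its state at each time $t$ lies in $X_t$.
Min can always extend a safe play safely.

\term{The rate of a class}
A non-trivial class $C$ defines a min-max system $\Sys_C$.
Its chain is $C$, and the index set of $(s,X)$ is $X$.
An edge with letter $a$ from $(s',X')$ to $(s,X)$ carries the map $(\delta(q,a))_{q\in X}$, in which $x_r$ is set to $\infty$ for $r\notin X'$.
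As $X=\pre_a(X')$, this simplifies to a min-max map.
We put $\gamma(C)=\gamma(\Sys_C)$, and $\gamma(C)=-\infty$ for the trivial class.

In the $C$-process, let $M^N_t$ be the least number such that, from every state of $X_t$, Min can play the next $N$ rounds safely with total weight at most $M^N_t$.
Backward induction shows that $\E M^N_t$ is the number $\alpha_N$ of $\Sys_C$.

\term{Live classes}
Take a finite path in $C$, written in forward time with sets $X_0,\dots,X_k$ and letters $a_1,\dots,a_k$.
It is a \emph{witness} if, from every state of $X_0$, Min can play these $k$ rounds safely and visit $F$ at a positive time.
Equivalently, the recursion
\[
A_k=\emptyset,\qquad A_{t-1}=\pre_{a_t}\bigl(A_t\cup(F\cap X_t)\bigr)
\]
gives $A_0=X_0$.
A class is \emph{live} if it has a witness.
This is a reachability question on triples $(s,X,A)$.
The trivial class is live.

\subsection{A formula for the distribution}

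\topic{The key ideas}
A live class gives Min a strategy with payoff close to the rate of the class.
Conversely, the states of value at most $\lambda$ themselves form the process of a live class with rate at most $\lambda$.

\begin{lemma}\label{l:sound}
Let $C$ be live. Almost surely in the $C$-process, $\val^q(w_0)\le\gamma(C)$ for all $q\in X_0$.
\end{lemma}

\begin{proof}
We may assume that $C$ is non-trivial.
Fix $N$.
By the ergodic theorem, the averages of $M^N_t$ over $t\ge0$ converge to $\alpha_N$.
The averages along each residue class modulo $N$ also converge, by the ergodic theorem for the $N$-th power of the shift.
So for some residue the limit is at most $\alpha_N$.
Cut time into blocks of length $N$ that start at this residue.

Almost surely a fixed witness occurs infinitely often.
Select infinitely many disjoint occurrences whose positions have density zero.
Min always plays safely, and during each selected occurrence forces a visit to $F$.
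In each block that meets no selected occurrence and starts at time $t$, Min keeps the total weight at most $M^N_t$.
The other blocks have density zero, so the payoff is at most $\alpha_N/N$.
Now take the infimum over $N$.
\end{proof}

\begin{lemma}\label{l:complete}
Let $\lambda\in\mathbb R$. Along a stationary path, put $X_t=\{q:\val^q(w_t)\le\lambda\}$.
Then $(e_t,X_t)$ is the $C$-process of a live class $C$ with $\gamma(C)\le\lambda$.
\end{lemma}

\begin{proof}
The payoff does not depend on the first round. Hence
\begin{equation}\label{e:rec}
\val^q(aw)\ \text{ equals $\delta(q,a)$ with each atom $c+x_r$ replaced by }\val^r(w).
\end{equation}
In particular $X_{t-1}=\pre_{a_t}(X_t)$.
Given $s_t$, the edges up to time $t$ are independent of the later ones.
So $(s_t,X_t)$, read backwards, is a stationary run of the backward chain, and it lies in some class.
This class is a shift-invariant function of an ergodic path, so it is almost surely a fixed class $C$.
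We may assume that $C$ is non-trivial.

Fix $\lambda'>\lambda$ and a path.
By~\eqref{e:rec}, every finite value among the $\val^q(w_t)$ is also among the $\val^q(w_{t+1})$.
So at most $n$ finite values occur over all $t\ge0$.
Choose $\lambda''\in(\lambda,\lambda']$ such that none of them lies in $(\lambda,\lambda'']$.
From each $q\in X_0$, Min has a strategy whose payoffs are all below $\lambda''$.
Every position reached under it has value at most $\lambda''$, and hence at most $\lambda$.
Thus all its plays are safe.

Each of these plays visits $F$ at a positive time, and has a non-empty prefix of average weight at most $\lambda'$.
The plays form a finitely branching tree, so by K\"onig's lemma both events happen within a bounded number of rounds.
The first bound gives a witness, so $C$ is live.

Call a time $t$ \emph{$k$-good} if, from every state of $X_t$, Min can safely force that for some $1\le j\le k$ the next $j$ weights sum to at most $\lambda'j$.
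By the second bound, the probability $\eta_k$ that time $0$ is not $k$-good tends to $0$ as $k\to\infty$.
In a game of $N$ rounds, let Min play such a segment when the current time is $k$-good and at most $N-k$, and a single safe round otherwise.
This gives
\[
M^N_0\le\lambda'N+(W+|\lambda'|)\bigl(k+\#\{0\le t<N: t\text{ is not $k$-good}\}\bigr).
\]
Take expectations, divide by $N$, and let $N\to\infty$ and then $k\to\infty$.
We obtain $\gamma(C)\le\lambda'$ for every $\lambda'>\lambda$.
\end{proof}

For a class $C$ of $U$, consider the following experiment.
Run $\M$ from $s_{\rm in}$ until it enters a bottom SCC, at a state $s$ after a word $u=a_1\cdots a_k$.
If $s\notin U$, fail.
Otherwise draw $X$ with probability $\mu_C(s,X)/\pi(s)$, and succeed if $q_{\rm in}\in\pre_{a_1}\cdots\pre_{a_k}(X)$.
Let $\prob(C)$ be the probability of success.

We have $\prob(C)=\sum_{X\ni q_{\rm in}}h(s_{\rm in},X)$, where $h$ is defined as follows.
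On $U$ it is $\mu_C(s,X)/\pi(s)$, and on the other bottom SCCs it is $0$.
On the remaining states it is the unique solution of
\begin{equation}\label{e:h}
h(s,X)=\sum_{e=(s,a,s')}E(e)\sum_{X':\,\pre_a(X')=X}h(s',X').
\end{equation}
The solution is unique because those states are transient.
In particular, $\prob(C)$ is rational.

\begin{proposition}\label{p:formula}
For every real $\lambda$ and every bottom SCC $U$,
\[
\Prb(\M\text{ enters }U\text{ and }\val_\A\le\lambda)=\max\{\prob(C): C\text{ is a live class of }U,\ \gamma(C)\le\lambda\}.
\]
\end{proposition}

\begin{proof}
Generate the part of the path inside $U$, together with $X=X_0$, by the $C$-process conditioned on the entry state.
Suppose that $C$ is live and $\gamma(C)\le\lambda$.
By Lemma~\ref{l:sound} and~\eqref{e:rec}, success implies $\val_\A\le\lambda$ almost surely.
For the class given by Lemma~\ref{l:complete}, success is equivalent to entering $U$ with $\val_\A\le\lambda$.
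\end{proof}

\section{Results on min-max systems}\label{s:systems}

In this section we approximate the growth rate $\gamma=\gamma(\Sys)$ of a min-max system.
Let $m$ be its number of states, and let $p$ be a positive lower bound on its edge probabilities.

\subsection{A bound on the horizon}\label{s:horizon}

\topic{The key ideas}
The maximum of a vector grows subadditively, so its expectation overestimates $\gamma$.
The minimum of a group of coordinates grows superadditively, so it cannot grow much faster than $\gamma$.
By pigeonhole, there is a scale at which the top coordinates usually form a tight group, far above the rest.
For that group the maximum and the minimum nearly agree.

\term{Supports}
We now allow entries $-\infty$.
The \emph{support} of a vector is the set of indices of its finite entries.
The support of $T(u)$ depends only on the support $Y$ of $u$, and we denote it by $T[Y]$.
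We write $x|_Y$ for $x$ with all entries outside $Y$ replaced by $-\infty$, and $0_Y$ for $0|_Y$.
We use the following property.
\begin{itemize}
\item[(S)] Suppose that the entries of $x$ in $Y$ exceed those outside $Y$ by more than $2W$.
Then $T(x)$ agrees with $T(x|_Y)$ on $T[Y]$, and each other entry of $T(x)$ is $x_i+c$ with $i\notin Y$ and $|c|\le W$.
\end{itemize}
To see this, send all numbers below $\min_Yx-W$ to $-\infty$.
This operation is non-decreasing, so it commutes with $\min$ and $\max$.

The pairs $(v,Y)$ with $Y\subseteq I_v$ form a Markov chain, in which an edge $e$ sends $Y$ to $T_e[Y]$.
This \emph{pair chain} has at most $K=m2^n$ states.
Put $H=Kp^{-K}$.
A target that stays reachable is hit within $K$ steps with probability at least $p^K$.
So $H$ bounds the expected time to reach a bottom SCC.
Inside a bottom SCC, it bounds the expected time to reach any given state.

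Start the pair chain in $(v,Y)$ with $Y\neq\emptyset$.
Let $u_t=T_{e_t}\cdots T_{e_1}(0_Y)$, and let $Y_t$ be its support.
Define $b_t$ as the least finite entry of $u_t$, or as $-Wt$ if $Y_t=\emptyset$.
Note that $|b_t|\le Wt$.

\begin{lemma}\label{l:min}
For every such start and every $L\ge1$, we have $\E b_L\le\gamma L+4WH$.
\end{lemma}

\begin{proof}
First suppose that $(v,Y)$ lies in a bottom SCC.
Then no $Y_t$ is empty.
Let $\rho$ be the first time $t\ge L$ at which the chain is in $(v,Y)$.
We have $\E(\rho-L)\le H$ and $b_\rho\ge b_L-W(\rho-L)$.

Repeat this construction from time $\rho$, and so on.
This gives times $\rho_1<\rho_2<\cdots$ and independent copies $b^{(1)},b^{(2)},\dots$ of $b_\rho$.
By monotonicity,
\[
\max x_{\rho_k}\ge b_{\rho_k}\ge b^{(1)}+\dots+b^{(k)}.
\]
Since $\max x_t/t\to\gamma$ almost surely from every state, the law of large numbers gives $\E b_\rho\le\gamma\,\E\rho$.
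Hence
\[
\E b_L\le\gamma L+(\gamma+W)\,\E(\rho-L)\le\gamma L+2WH.
\]

For a general start, let $\sigma$ be the time of entry into a bottom SCC.
If $\sigma\ge L$, then $b_L-\gamma L\le2W\sigma$.
If $\sigma<L$ and $Y_\sigma=\emptyset$, then $b_L=-WL\le\gamma L$.
Otherwise $u_\sigma\le W\sigma+0_{Y_\sigma}$.
By the first case, the expectation of $b_L$ given the first $\sigma$ steps is then at most $W\sigma+\gamma(L-\sigma)+2WH$.
In all cases the conditional expectation of $b_L-\gamma L$ is at most $2W\sigma+2WH$, and $\E\sigma\le H$.
\end{proof}

\begin{lemma}[Horizon]\label{l:horizon}
Let $J=\lceil11nW/\epsilon\rceil$ and $N_0=4WHJ(3WJ)^J$.
For all $N\ge N_0$, we have $\gamma\le\alpha_N/N\le\gamma+\epsilon$.
\end{lemma}

\begin{proof}
The first inequality holds because $\gamma$ is the infimum.

\emph{Choice of a scale.}
Let $\ell_j=4WH(3WJ)^j$ for $0\le j\le J$.
A vector has fewer than $n$ gaps, so it has a gap in fewer than $n$ of the $J$ intervals $(\ell_j,\ell_{j+1}]$.
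Hence there is $j<J$ such that the probabilities $\beta_t$ that $x_t$ has a gap in $(\ell_j,\ell_{j+1}]$ satisfy
\begin{equation}\label{e:beta}
\sum_{t=0}^N\beta_t\le(N+1)n/J.
\end{equation}
Put $\ell=\ell_j$, $L=J\ell$ and $\ell'=\ell_{j+1}=3WL$.
Call a vector \emph{clean} if it has no gap in $(\ell,\ell']$.

\emph{One block.}
Fix $t$.
Let $Y$ be the set of indices of $x_t$ above its highest gap that exceeds $\ell$, or all indices if there is no such gap.
Define $u_s$, $Y_s$ and $b_s$ from $Y$ and the edges $e_{t+1},e_{t+2},\dots$.
We claim that
\begin{equation}\label{e:block}
\max x_{t+L}-\max x_t\le b_L+n\ell\qquad\text{if $x_t$ and $x_{t+L}$ are clean.}
\end{equation}
Normalize so that $\max x_t=0$.
The entries in $Y$ lie in $[-n\ell,0]$, and all others are smaller than these by more than $\ell'$.
The separation shrinks by at most $2W$ per step, so (S) applies during the next $L$ steps.
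Thus $x_{t+L}$ agrees on $Y_L$ with the image of $x_t|_Y$.
Its entries outside $Y_L$ are below those in $Y_L$, and also below $-\ell'+WL$.

If $Y_L=\emptyset$, then $\max x_{t+L}\le-WL=b_L$.
Otherwise the entries in $Y_L$ are the top entries of $x_{t+L}$, and they lie in $[-n\ell-WL,\,WL]$.
This interval has length at most $\ell'$.
Since $x_{t+L}$ is clean, the gaps among these entries are at most $\ell$.
Therefore
\[
\max x_{t+L}\le\min\nolimits_{Y_L}x_{t+L}+n\ell\le b_L+n\ell,
\]
where the last step uses $x_t|_Y\le0_Y$.
This proves~\eqref{e:block}.

\emph{Summation.}
Whether or not the vectors are clean, $\max x_{t+L}-\max x_t\le WL\le b_L+2WL$.
We apply Lemma~\ref{l:min} conditionally on the first $t$ steps and use $4WH\le\ell$.
This gives
\[
\alpha_{t+L}-\alpha_t\le\gamma L+2n\ell+2WL(\beta_t+\beta_{t+L}).
\]
Sum over $0\le t\le N-L$.
Since $\alpha_{t+1}\le\alpha_t+W$, the left side sums to
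\[
\sum_{t=N-L+1}^N\alpha_t-\sum_{t=0}^{L-1}\alpha_t\ \ge\ L\alpha_N-2WL^2.
\]
By~\eqref{e:beta} and $\gamma\ge-W$, the right side sums to at most $\gamma LN+WL^2+2n\ell N+8nWLN/J$.
Divide by $LN$, and note that $3WL\le\ell_J\le N/J$.
We get
\[
\frac{\alpha_N}N\le\gamma+\frac{1+2n+8nW}J\le\gamma+\epsilon.\qedhere
\]
\end{proof}

\subsection{Value iteration in floating point}\label{s:round}

The number $N_0$ has exponentially many bits, and the entries of $x_{N_0}$ may have as many.
We therefore simulate the system approximately.

\term{The rounded process}
Fix an integer $R\ge8W$, and define the \emph{grid}
\[
\Gamma=\{i2^j:\ 0\le i\le2R^2,\ j\ge0\}\subseteq\Z.
\]
To \emph{round} a positive integer $g\notin\Gamma$, replace it at random by one of its two neighbors $g^-<g<g^+$ in $\Gamma$, so that the mean is $g$.
Grid points are left unchanged.
Since $g^+-g^-\le g/R^2$, the variance satisfies
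\begin{equation}\label{e:var}
(g-g^-)(g^+-g)\le\dist(g,\Gamma)\,g/R^2 .
\end{equation}
To round a vector, keep its maximum and the order of its entries, including ties, and round its gaps independently.
The \emph{rounded process} has $\tilde x_0=0$, and $\tilde x_t$ is the rounding of $T_{e_t}(\tilde x_{t-1})$.

\topic{The key ideas}
A single rounding can change a gap by far more than $W$.
However, an error in a large gap does not affect the evolution until that gap becomes small.
So we let the errors wait in the gaps, where they mostly cancel.
We pay for an error only when it exceeds a $1/R$ fraction of its gap.
One potential accounts for the waiting errors.
A second one accounts for the variance that arises when gaps merge.

\begin{lemma}[Rounding]\label{l:round}
Let $\rho$ be a stopping time with finite mean, which may use additional independent randomness. Then
\[
\E\|\tilde x_\rho-x_\rho\|\le\frac{14n^2W}R\,\E\rho
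\qquad\text{and}\qquad
\E\,\diam(\tilde x_\rho)\le2W\,\E\rho .
\]
\end{lemma}

\begin{proof}
A min-max map increases the diameter by at most $2W$, and rounding preserves it in expectation.
Optional stopping at $\min(\rho,t)$ and Fatou's lemma give the second bound.
We turn to the first.

\emph{Potentials.}
Call two integer vectors $x,z$ \emph{aligned} if they order their indices in the same way, including ties.
Then the gaps $g_i$ of $x$ correspond to the gaps $h_i$ of $z$, and we put $d_i=g_i-h_i$.
Call $(x,z)$ \emph{close} if moreover $\max x=\max z$ and $|d_i|\le h_i/R$ for all $i$.
For aligned vectors define
\[
\Phi(x,z)=\sum_i\frac{d_i^2}{h_i},\qquad
\Psi(x)=\sum_{i<j}\min(g_i,g_j),\qquad
\Theta(x,z)=R\,\Phi(x,z)+\frac2R\bigl(\Psi(x)+\diam(x)\bigr).
\]
For a close pair we have $|d_i|\le2g_i/R$, and so $\|x-z\|\le\Theta(x,z)$.

\emph{Claim.}
Let $(x,z)$ be close, with all gaps of $x$ in $\Gamma$.
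Let $T$ be a min-max map, and let $x'$ be the rounding of $T(x)$.
Then there is a vector $z''$, depending on $x'$, such that $(x',z'')$ is close and
\begin{equation}\label{e:step}
\E\bigl[\|z''-T(z)\|+\Theta(x',z'')\bigr]\le\Theta(x,z)+14n^2W/R .
\end{equation}

\emph{The claim implies the lemma.}
Starting from $z_0=0$, the claim defines vectors $z_t$ such that $(\tilde x_t,z_t)$ is close.
Let $Z_t=\sum_{s\le t}\|z_s-T_{e_s}(z_{s-1})\|$.
Non-expansiveness gives $\|z_t-x_t\|\le Z_t$, and so $\|\tilde x_t-x_t\|\le Z_t+\Theta(\tilde x_t,z_t)$.
By~\eqref{e:step}, the process $Z_t+\Theta(\tilde x_t,z_t)-14n^2Wt/R$ is a supermartingale that starts at $0$.
Optional stopping and Fatou's lemma finish the proof as before.

We prove the claim in four steps.
Put $y=T(x)$ and $z'=T(z)$.

\emph{Step 1: the new gaps.}
If $d_i\ne0$, then $h_i\ge R\ge8W$ because $d_i$ is an integer, and hence also $g_i>2W$.
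So the rule
\[
\psi(z_j+c)=x_j+c\qquad(|c|\le W)
\]
defines a strictly increasing function on the integers within distance $W$ of an entry of $z$.
It maps each atom evaluated at $z$ to the same atom evaluated at $x$, and it commutes with $\min$ and $\max$.
Hence $y$ is obtained by applying $\psi$ to each entry of $z'$.
In particular, $y$ and $z'$ are aligned.
Denote their gaps by $g'_k$ and $h'_k$, for $k\ge1$.

Assign to each value of $z'$ a \emph{parent}: the nearest value of $z$, and the larger one in case of a tie.
The parent is within distance $W$, and the assignment is non-decreasing.
Let $P_k$ be the set of old gaps between the parents of the two ends of the $k$-th gap of $z'$.
Let $P_0$ be the set of old gaps above the parent of $\max z'$.
These sets are disjoint and may be empty.
Write $g(P)$, $h(P)$ and $d(P)$ for the sums of $g_i$, $h_i$ and $d_i$ over $P$.
By the definition of $\psi$, for $k\ge1$,
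\[
g'_k=g(P_k)+r_k,\qquad h'_k=h(P_k)+r_k,\qquad\text{with the same $r_k$ and }|r_k|\le2W.
\]
For the top of the vectors we get
\begin{equation}\label{e:top}
|\max y-\max z'|=|d(P_0)|\le\frac2R\,g(P_0),\qquad
\diam(y)\le\diam(x)-g(P_0)+2W.
\end{equation}

\emph{Step 2: the potentials after applying $T$.}
If $d(P_k)=0$, then $g'_k=h'_k$ and this gap contributes nothing to $\Phi(y,z')$.
Otherwise $h(P_k)\ge8W$, so $h'_k\ge h(P_k)/2$.
Since $|d(P_k)|\le h(P_k)/R$, it follows that $g'_k\le2h'_k$.
Moreover,
\[
\frac{d(P_k)^2}{h'_k}\le\frac{d(P_k)^2}{h(P_k)}+\frac{2W\,d(P_k)^2}{h(P_k)\,h'_k}
\le\sum_{i\in P_k}\frac{d_i^2}{h_i}+\frac{4W}{R^2},
\]
where the last step uses the Cauchy--Schwarz inequality.
Thus $g'_k\le2h'_k$ for all $k$, and
\begin{equation}\label{e:phi}
\Phi(y,z')\le\Phi(x,z)+4nW/R^2 .
\end{equation}

Let $o_k$ be $g(P_k)$ minus the largest gap $g_i$ in $P_k$, with $o_k=0$ if $P_k$ is empty.
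That largest gap lies in $\Gamma$, and so does $0$.
Hence $\dist(g'_k,\Gamma)\le o_k+2W$.
The pairs of gaps inside $P_k$ contribute at least $o_k$ to $\Psi(x)$.
The function $\min$ is subadditive in each of its non-negative arguments.
So the pairs with one gap in $P_k$ and the other in $P_l$ contribute at least $\min(g(P_k),g(P_l))\ge\min(g'_k,g'_l)-2W$.
There are fewer than $n$ new gaps.
With $\Delta=\sum_k\dist(g'_k,\Gamma)$, we conclude that
\begin{equation}\label{e:psi}
\Psi(y)+\Delta\le\Psi(x)+3n^2W .
\end{equation}

\emph{Step 3: rounding.}
Rounding preserves the mean of each gap, and $\Psi$ is a concave function of the gaps.
Using~\eqref{e:var} and $g'_k\le2h'_k$ for the last bound, we get
\begin{equation}\label{e:noise}
\E\,\diam(x')=\diam(y),\qquad
\E\Psi(x')\le\Psi(y),\qquad
\E\Phi(x',z')\le\Phi(y,z')+2\Delta/R^2 .
\end{equation}

\emph{Step 4: restoring closeness.}
Obtain $z''$ from $z'$ as follows.
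Whenever a gap $h'_k$ differs from the corresponding gap of $x'$ by some $d$ with $|d|>h'_k/R$, replace it by the gap of $x'$.
Then shift the vector so that its maximum is $\max x'=\max y$.
The pair $(x',z'')$ is close.
Each replacement moves the entries by at most $|d|\le R\,d^2/h'_k$, and it lowers $\Phi$ by $d^2/h'_k$.
Hence, by~\eqref{e:top},
\[
\|z''-z'\|+R\,\Phi(x',z'')\le\frac2R\,g(P_0)+R\,\Phi(x',z').
\]
Together with~\eqref{e:noise}, this bounds the left side of~\eqref{e:step} by
\[
R\,\Phi(y,z')+\frac2R\bigl(\Psi(y)+\Delta\bigr)+\frac2R\bigl(\diam(y)+g(P_0)\bigr).
\]
By~\eqref{e:phi}, \eqref{e:psi} and~\eqref{e:top}, this is at most $\Theta(x,z)+(4n+6n^2+4)W/R$.
The claim follows.
\end{proof}

\subsection{Computing the growth rate}

\topic{The key ideas}
We stop the rounded process at a geometric time, so no step counter is needed.
Up to translation, it is then very unlikely to leave a set of exponentially many vectors.
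Its expected maximum is given by a linear system.

\begin{theorem}\label{th:systems}
The growth rate of a min-max system $\Sys$ can be approximated within $\epsilon$ in space polynomial in $n+\log(|\Sys|W/\epsilon)$.
It can also be approximated within $\epsilon$ in time $(2^n|\Sys|W/\epsilon)^{O(n)}$.
\end{theorem}

\begin{proof}
It suffices to achieve error $4\epsilon$.
Take $p=2^{-|\Sys|}$, take $N_0$ from Lemma~\ref{l:horizon}, and put $R=\lceil14n^2W/\epsilon\rceil$.
Choose powers of two $N\ge2WN_0/\epsilon$ and $G\ge16W^3N/\epsilon^2$ such that $\log G$ is polynomial in $2^n|\Sys|W/\epsilon$.
Let $\tau\ge1$ be an independent geometric variable with mean $N$.
Let $\rho$ be the minimum of $\tau$ and the first time at which $\diam(\tilde x_t)>G$.

\emph{Accuracy.}
Lemma~\ref{l:horizon} gives $\gamma t\le\alpha_t\le(\gamma+\epsilon)t+2WN_0$ for all $t$.
Hence $|\E\max x_\tau-\gamma N|\le2\epsilon N$.
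By Lemma~\ref{l:round} and Markov's inequality, $\Prb(\rho<\tau)\le2WN/G$.
Since $\E\tau^2\le2N^2$, the Cauchy--Schwarz inequality gives
\[
\E|\max x_\tau-\max x_\rho|\le2W\,\E[\tau\mathbf 1_{\rho<\tau}]\le4WN\sqrt{WN/G}\le\epsilon N .
\]
Finally, Lemma~\ref{l:round} gives $\E|\max\tilde x_\rho-\max x_\rho|\le\epsilon N$.
So $\frac1N\E\max\tilde x_\rho$ is within $4\epsilon$ of $\gamma$.

\emph{Computation.}
Consider the pairs $(v,\xi)$ in which $\xi\in\Z^{I_v}$ has maximum $0$, gaps in $\Gamma$, and diameter at most $G$.
Such a vector is determined by the order of its entries and by its gaps.
So there are at most
\[
m\,n^n\bigl((2R^2+1)(1+\log_2G)\bigr)^n=(2^n|\Sys|W/\epsilon)^{O(n)}
\]
pairs.
Let $f(v,\xi)$ be the expected total change of the maximum until the process stops.
Then
\[
f(v,\xi)=\sum_{e\colon v\to v'}\Prb(e)\Bigl(\max T_e(\xi)+\bigl(1-\tfrac1N\bigr)\sum_{\xi'}\Prb(\xi'\mid e,\xi)\,f(v',\xi')\Bigr).
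\]
Here $\xi'$ ranges over the roundings of $T_e(\xi)$ that have diameter at most $G$, shifted to maximum $0$.
The factor $1-1/N$ makes this system non-singular.
The number $\E\max\tilde x_\rho$ is the mean of $f(v,0)$ under the stationary distribution, which solves another linear system.

Each coefficient has $(n+|\Sys|+\log G)^{O(1)}$ bits, and is obtained by arithmetic and comparisons.
A min-max expression is evaluated by testing, for each of its atoms, whether its value is at most that atom; each test is a Boolean formula over comparisons.
All the data thus has length $(2^n|\Sys|W/\epsilon)^{O(n)}$, and Fact~\ref{f:nc} gives both bounds.
\end{proof}

\section{Results on alternating automata}

We now combine Proposition~\ref{p:formula} with Theorem~\ref{th:systems}.

\begin{lemma}\label{l:upper}
Both approximate questions for alternating \limavg-automata can be solved in polynomial space.
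For fixed $n$, they can be solved in time polynomial in the input size and in $W/\epsilon$.
\end{lemma}

\begin{proof}
The backward chains, the graphs that decide liveness, the systems $\Sys_C$ and the equations~\eqref{e:h} have total size $2^{O(n)}(|\A|+|\M|)^{O(1)}$.
By Fact~\ref{f:nc}, we can list all live classes $C$ and compute $\prob(C)$ exactly.
By Theorem~\ref{th:systems}, we can compute rationals $\tilde\gamma(C)$ within $\epsilon/2$ of $\gamma(C)$.
For trivial classes we keep the value $-\infty$.
Define
\[
\tilde\D(\lambda)=\sum_U\max\{\prob(C):C\text{ is a live class of }U,\ \tilde\gamma(C)\le\lambda\}.
\]
Proposition~\ref{p:formula} gives
\begin{equation}\label{e:sandwich}
\D(\lambda-\epsilon/2)\le\tilde\D(\lambda)\le\D(\lambda+\epsilon/2)\qquad\text{for all }\lambda.
\end{equation}
So $\tilde\D(\lambda)$, rounded to precision $\epsilon$, answers the distribution question.

Finite values lie in $[-W,W]$, and hence $\tilde\D(W+1)=\Prb(\val_\A<\infty)$ exactly.
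If this number is below $1$, then $\E\val_\A=\infty$.
Otherwise $\tilde\D$ is the distribution function of a finitely supported random variable.
By~\eqref{e:sandwich}, its mean is within $\epsilon/2$ of $\E\val_\A$.
We compute this mean and round it to precision $\epsilon/2$.
The algorithm composes a bounded number of stages, each of which meets the stated bounds.
\end{proof}

The matching lower bound is known~\cite{MO20}.
We include a short proof, which we reuse below.

\begin{lemma}\label{l:hard}
It is \PSPACE-hard to distinguish whether a non-deterministic \limavg-automaton with weights $0$ and $1$ has value $0$ almost surely or value $1$ almost surely, under the uniform distribution.
\end{lemma}

\begin{proof}
Universality of a non-deterministic finite automaton $\mathcal N$ is \PSPACE-hard~\cite{MS72}.
Give all transitions of $\mathcal N$ weight $0$.
Add transitions of weight $0$ on a new letter $\#$, from the final states to the initial state.
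Add a sink, which can be entered from every state on every letter with weight $1$, and which loops with weight $1$.
Let $F$ contain all states.
If $\mathcal N$ is universal, almost every word has a run with only zero weights.
If $\mathcal N$ rejects $u$, then almost every word contains $\#u\#$, which forces every run into the sink.
\end{proof}

Proposition~\ref{p:formula} and Lemmas~\ref{l:upper} and~\ref{l:hard} give our main result.

\begin{theorem}\label{th:main}
For alternating \limavg-automata with B\"uchi conditions, evaluated over Markov chains, the following hold.
\begin{enumerate}
\item Almost surely the automaton takes one of finitely many values, and each has a rational probability.
\item The approximate expected question and the approximate distribution question are \PSPACE-complete, with weights and precision in binary.
Hardness holds already for non-deterministic automata and $\epsilon=1/4$.
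\item For a fixed automaton, both questions can be solved in time polynomial in the input size and in $1/\epsilon$.
\end{enumerate}
\end{theorem}

\begin{remark}[Contrast with classical questions]
Universality is undecidable already for non-deterministic \limavg-automata~\cite{DDGRT10}.
In contrast, approximating the average-case value of an alternating \limavg-automaton has the same complexity as universality of finite automata.
\end{remark}

\section{Results on nested automata}\label{s:nested}

We recall the model of~\cite{CHO17,CHO19}.
A non-deterministic \emph{$(\limavg;g)$-automaton} has a B\"uchi automaton as its \emph{master}.
Each transition of the master invokes a \emph{slave}, which is a non-deterministic weighted automaton on finite words.
The slave must accept some word that starts at the current position.
The weights of its run are aggregated by $g$, and the result is the weight of the master's transition.
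A slave that runs on the empty word gives a \emph{silent} move.
An accepting run must have infinitely many non-silent moves, and the limit average is taken over those moves only.
The value of a word is the infimum over its accepting runs.

The function $g$ is $\textsc{Min}$, $\textsc{Max}$, $\fsum^B$ (the sum, frozen once it crosses $B$ or $-B$), or $\fsum^+$ (the sum of absolute values).
In this section the weights and $B$ are in unary.
We say that silent moves are \emph{visible} if there is a set $\Sigma_0\subseteq\Sigma$ with the following property.
The slaves invoked on letters of $\Sigma_0$ accept only the empty word, and the slaves invoked on other letters reject it.
The automaton for average response time in~\cite{CHO17} is an example, since exactly the requests are non-silent.

\topic{The key ideas}
Alternation can simulate nesting.
Min announces the value of each slave, and Max may ask Min to justify it.
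Unbounded values can be capped, because slaves that terminate have geometric tails.

\begin{theorem}\label{th:nested}
For non-deterministic $(\limavg;g)$-automata with visible silent moves, both approximate questions are \PSPACE-complete if $g\in\{\textsc{Min},\textsc{Max},\fsum^B\}$, and computable if $g=\fsum^+$.
\end{theorem}

\begin{proof}
\emph{Bounded values.}
For the first three functions, a slave can keep its current value in its state.
This value lies in $[-b,b]$ for a polynomially bounded $b$.
We build an alternating automaton $\A$ of polynomial size.
In each round Min picks a transition of the master.
On a letter of $\Sigma_0$ the round has weight $0$.
On any other letter Min also announces an integer $c\in[-b,b]$, and Max has two options.
Max may let the master proceed with weight $c$.
Alternatively, Max may ask Min to produce an accepting run of the invoked slave with value at most $c$.
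The states that check this run are outside $F$, and success leads to a sink in $F$ with weight $-b$.

If Max challenges, the payoff is $\infty$ for a false announcement and $-b$ for a true one.
So $\val_\A$ is the least limit average of a run of the nested automaton, when silent moves are counted with weight $0$.

Let $f_U$ be the stationary frequency of letters outside $\Sigma_0$ in a bottom SCC $U$.
It is a rational with polynomially many bits.
On almost all paths that enter $U$, the nested automaton has value $\val_\A/f_U$ if $f_U>0$, and value $\infty$ if $f_U=0$.
Proposition~\ref{p:formula} treats each $U$ separately.
So the algorithm of Lemma~\ref{l:upper} applies, with the rates of $U$ computed to precision $\epsilon f_U/2$ and divided by $f_U$.
Hardness follows from Lemma~\ref{l:hard}, using slaves that take one step.

\emph{The function $\fsum^+$.}
Cap the values of all slaves at $b$.
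The capped automaton is handled as above, and it has the same accepting runs as the original.
Let $V_j$ be the least value of an accepting run of slave $j$ on a prefix of $w_0$, along a stationary path in $U$.
By the ergodic theorem, on almost all paths that enter a bottom SCC $U$ with $f_U>0$, capping lowers the value by at most
\begin{equation}\label{e:cap}
\frac1{f_U}\sum_j\E\bigl[\max(V_j-b,0)\,;\,V_j<\infty\bigr].
\end{equation}
Let $K$ bound the number of states of the product of $\M$ with the subset construction of any slave.
Let $p$ be the least edge probability of $\M$.
As long as acceptance is still possible, it occurs within $K$ steps with probability at least $p^K$.
Hence $\Prb(iKW<V_j<\infty)\le(1-p^K)^i$ for all $i$.
We can therefore compute $b$ such that~\eqref{e:cap} is at most $\epsilon/2$ for all these $U$.
It remains to evaluate the capped automaton with precision $\epsilon/2$.
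\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
Limit-average automata & Approximate questions\\
\hline
Non-deterministic & \PSPACE-complete (Theorem~\ref{th:main})\\
Alternating & \PSPACE-complete (Theorem~\ref{th:main})\\
Nested, $g\in\{\textsc{Min},\textsc{Max},\fsum^B\}$ & \PSPACE-complete (Theorem~\ref{th:nested})\\
Nested, $g=\fsum^+$ & Computable (Theorem~\ref{th:nested})\\
Non-deterministic with random transitions & Uncomputable (Section~\ref{s:random})\\
\hline
\end{tabular}
\caption{Summary of the results. The nested automata are non-deterministic and have visible silent moves. The previous upper bound in the first row was exponential time~\cite{MO20}.}
\label{tab}
\end{table}

\section{Discussion}

\subsection{Quantitative inclusion}
Alternating automata are closed under pointwise minimum and maximum, by adding one initial state.
Let $\val_1$ and $\val_2$ be the values of two such automata, both finite almost surely.
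The expected violation of the inclusion $\val_1\le\val_2$ is $\E\max(\val_1,\val_2)-\E\val_2$.
The distance $\E|\val_1-\val_2|$ is $\E\max(\val_1,\val_2)-\E\min(\val_1,\val_2)$.
By Theorem~\ref{th:main}, both can be approximated in polynomial space.

\subsection{Max-plus Lyapunov exponents}
Consider independent draws from a finite set of integer max-plus matrices that have a finite entry in every row.
They form a min-max system with one state, whose growth rate is the top Lyapunov exponent.
Theorem~\ref{th:systems} approximates it in polynomial space.
Negating the weights in Lemma~\ref{l:hard} gives matrices whose exponent is $0$ if $\mathcal N$ is universal and $-1$ otherwise.
So the approximation problem, shown to be NP-hard in~\cite{BGT00}, is \PSPACE-complete.

\subsection{Random transitions}\label{s:random}
Theorem~\ref{th:main} fails if the automaton may also toss coins and Min minimizes the expected payoff.
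For a probabilistic finite automaton, let $\theta$ be the supremum of its acceptance probabilities over all words.
It is undecidable to distinguish $\theta\ge3/4$ from $\theta\le1/4$~\cite{MHC03}.

Let Min wait in a state of weight $1$, with the option of starting the probabilistic automaton at any occurrence of a new letter $\#$.
At the next $\#$, the play enters a sink of weight $0$ if the current state is final, and a sink of weight $1$ otherwise.
Almost every uniformly random word contains $\#u\#$ for every $u$, and Min knows the word.
So the value is $1-\theta$ almost surely, and it cannot be approximated.

\section{Conclusions}
Approximate evaluation over Markov chains is \PSPACE-complete for non-deterministic and for alternating limit-average automata.
This closes the gap left in~\cite{MO20}, and it extends the probabilistic semantics of~\cite{CHO19} to alternation and to a class of non-deterministic nested automata.
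We have not treated nested automata that choose their silent moves non-deterministically, and we have not determined the complexity for $\fsum^+$.
We also leave open whether a single algorithm can run in time polynomial in $\log(1/\epsilon)$ for every fixed automaton and chain.

\end{document}
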